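\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\newcommand{\cW}{\mathcal W}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fn}{\mathfrak n}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fu}{\mathfrak u}
\newcommand{\csm}{c_{\mathrm{SM}}}
\newcommand{\ssm}{s_{\mathrm{M}}}
\newcommand{\tR}{\widetilde R}
\newcommand{\tX}{\widetilde X}
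\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\title[CSM classes of Richardson cells]{Chern-Schwartz-MacPherson classes of Richardson cells and the Bogomolov-Miyaoka inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kumar conjectured that the Chern-Schwartz-MacPherson class of a Richardson cell in $G/B$ is Schubert positive. We attach a genus to each Bruhat interval, and prove the conjecture, in its stronger equivariant form, for all intervals of genus at most one, in every Lie type. This covers all Richardson varieties of torus complexity at most three, and families of unbounded complexity. In genus zero the class is a sum of classes of fixed loci of subtori. In genus one the remaining coefficients are second Chern numbers of rank two bundles on surfaces, and their sign comes from an inequality of Bogomolov-Miyaoka type. We do not settle the conjecture in higher genus.
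\end{abstract}

\maketitle

\section{Introduction}
Let $X=G/B$ be the flag manifold of a complex semisimple group, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$ and simple roots $\alpha_1,\dots,\alpha_n$. For $u\le v$ in $W$, the {\em Richardson cell} $R_{u,v}^\circ$ is the intersection of the Schubert cell $X_v^\circ=BvB/B$ with the opposite cell $X^{u,\circ}=B^-uB/B$. Expand its equivariant Chern-Schwartz-MacPherson (CSM) class in the Schubert basis:
\[ \csm(R_{u,v}^\circ)=\sum_{w\in W}K_{u,v}^w\,[X_w]\/,\qquad K_{u,v}^w\in\Z[\alpha_1,\dots,\alpha_n]\/. \]
Equivalently, $K_{u,v}^w$ is the coefficient of $\csm(X_u^\circ)$ in the product $[X^w]\cdot\csm(X_v^\circ)$. When $\ell(w)=\ell(v)-\ell(u)$, its constant term is a Schubert structure constant.

Kumar \cite[Conj.~B]{kumar} conjectured that the constant term of $K_{u,v}^w$ is always nonnegative; see also Fan, Guo and Xiong \cite[\S 9]{FGX}. This statement lies above the other sign properties of CSM classes in Schubert calculus. Summing over $u$ gives the positivity of the CSM classes of Schubert cells, conjectured in \cite{AM} and proved in \cite{AMSS}. Kumar showed that it also implies the sign alternation of the Euler characteristics of triple intersections of Schubert cells, which has since been proved by Sch\"urmann, Simpson and Wang \cite{SSW}. The conjecture itself was checked by computer for $\mathrm{SL}_5$ and in rank two (see \cite{kumar}), and it is proved in \cite{FGX} in type A when $w$ is a Grassmannian permutation of hook shape. In type A it would follow from the nonnegativity conjecture of Fomin and Kirillov (cf.~\cite{lee}), but that conjecture was recently disproved \cite{FKcounter}.

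In this paper we put no restriction on $w$, nor on the Lie type, and we organize the problem according to an invariant of the interval $[u,v]$. Let $r(u,v)$ be the dimension of the span of the roots labelling the edges of the Bruhat graph of $[u,v]$. This is also the dimension of a general $T$-orbit in $R_{u,v}^\circ$. Let $\ell_R(z)=\operatorname{rank}(z-1)$ be the reflection length of $z\in W$. We define the {\em genus} $g(u,v)$ by a formula of Riemann-Hurwitz type:
\begin{equation}\label{E:genus}
2g(u,v)=\ell(v)-\ell(u)-2r(u,v)+\ell_R(vu^{-1})\/.
\end{equation}
It turns out to be a nonnegative integer. Our main result is the following.

\begin{thm}[Theorem \ref{thm:positive}]\label{thm:main1}
If $g(u,v)\le 1$, then $K_{u,v}^w\in\Z_{\ge0}[\alpha_1,\dots,\alpha_n]$ for every $w\in W$. In particular, Kumar's conjecture holds for $R_{u,v}^\circ$.
\end{thm}

The hypothesis holds whenever a general $T$-orbit has codimension at most three in $R_{u,v}^\circ$. It also holds for families in which this codimension, and the number of homogeneous components of the CSM class, are unbounded; see \S\ref{ss:examples}.

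The first step is a structure theorem, valid for every interval. For a subtorus $S\subset T$, let $R_{u,v}(S)$ be the set of points of $R_{u,v}^\circ$ whose stabilizer in $T$ has identity component $S$.

\begin{thm}[Theorem \ref{thm:strata}]\label{thm:main2}
Each nonempty stratum $R_{u,v}(S)$ is dense and open in a Richardson cell for the centralizer of $S$, of some genus $g_S\le g(u,v)$. The CSM class of the stratum is concentrated in the dimensions $\dim R_{u,v}(S)-2j$ with $0\le j\le g_S$. In particular, if $g(u,v)=0$ then
\[ \csm(R_{u,v}^\circ)=\sum_S\bigl[\,\overline{R_{u,v}(S)}\,\bigr]\/. \]
\end{thm}

The starting point for this is the theorem of Mihalcea, Naruse and Su \cite{MNS} that the left Demazure-Lusztig operators generate the CSM classes of Schubert cells. It expresses $\csm(R_{u,v}^\circ)$ as a sum over paths in the Bruhat graph, and we show that sorting the paths by the span of their labels corresponds to stratifying by stabilizers.

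Here is the idea in genus one. Each stratum contributes at most one class besides its fundamental class. We do not represent this class by an effective cycle. Instead, we start with the logarithmic cotangent bundle of a resolution of the Richardson variety, take the forms which vanish on the $T$-orbits, and divide by the differentials of the $T$-invariant units. The standard Poisson structure shows that the result is a vector bundle of rank $2g$, away from codimension three. Kleiman transversality then turns each Schubert coefficient into the second Chern number of this bundle on a surface $Z$. If the rank is two and this number is negative, Bogomolov's theorem produces a big line subsheaf. Since $Z$ moves in a covering family, we can transfer this subsheaf to the logarithmic cotangent bundle of a cover of $Z$, which contradicts the Bogomolov-Sommese vanishing theorem. This last step adapts the arguments of Bogomolov \cite{bogomolov} and Miyaoka \cite{miyaoka} for the Chern numbers of surfaces.

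We do not prove the full conjecture. Remark \ref{rmk:higher} shows where the argument stops in genus two.

\section{Preliminaries}

\subsection{Flag manifolds}
We will apply our constructions to Levi subgroups, so until the end of \S\ref{sec:log} we allow $G$ to be any connected reductive group. Its center acts trivially on $X$, thus the results which we quote for semisimple groups remain valid. Denote by $N,N^-$ the unipotent radicals of $B,B^-$, by $\Phi=\Phi^+\sqcup\Phi^-$ the roots, and by gothic letters the Lie algebras. We identify $w\in W$ with the fixed point $wB$; the weights of $T_wX$ are $w\Phi^-$. The closures of $X_w^\circ$ and $X^{w,\circ}$ are $X_w$ and $X^w$. For a character $\lambda$, let $\cL_\lambda=G\times^B\C_\lambda$, so that $c_1^T(\cL_\lambda)|_w=w\lambda$.

We use equivariant cohomology with rational coefficients, although all the geometric classes below are integral. The classes $[X_w]$ and $[X^w]$ form dual bases of $H_T^*(X)$ for the intersection pairing $\langle\cdot,\cdot\rangle$. The ring $H_T^*(X)$ is generated by $H_T^2(X)$, which is spanned by $H_T^2(pt)$ and the classes $c_1^T(\cL_\lambda)$. The {\em component of dimension $k$} of a class $\kappa$ is its component $\kappa_k\in H_T^{2(\dim X-k)}(X)$.

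We call $\kappa$ {\em positive} if each $\langle\kappa,[X^w]\rangle$ is a polynomial in the simple roots with nonnegative coefficients. The class of any $T$-stable subvariety of $X$ is positive, by Graham \cite[Thm.~3.2]{graham}.

The {\em Bruhat graph} has vertex set $W$, and an edge $x\to y$ with label $\beta\in\Phi^+$ whenever $y=s_\beta x>x$. The edges correspond to the $T$-stable curves. The curve $C_{x,y}$ lies in $X^x\cap X_y$, and it has tangent weight $\beta$ at $y$ and $-\beta$ at $x$. Paths are always directed.

\subsection{CSM classes and Richardson varieties}
We refer to \cite{ohmoto,AM} for equivariant CSM classes. They are additive over $T$-stable stratifications and commute with closed embeddings. Let $\psi:M\to X$ be an equivariant morphism from a smooth projective variety, and let $D\subset M$ be a $T$-stable simple normal crossing (snc) divisor. If $\psi$ maps $M\setminus D$ isomorphically onto $Y$, then
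\begin{equation}\label{E:logcsm}
\csm(Y)=\psi_*\,c^T(T_M(-\log D))\/.
\end{equation}
It follows that if $Y$ is $T$-stable and locally closed, and $\dim Y\le k$, then $\csm(Y)_k$ is the sum of the classes of the $k$-dimensional components of $\overline Y$. The Segre-MacPherson class is $\ssm(Y)=\csm(Y)/c^T(T_X)$. By \cite{AMSS} (see also \cite[Thm.~4.1]{MNS}),
\begin{equation}\label{E:dual}
\langle\csm(X_v^\circ),\ssm(X^{u,\circ})\rangle=\delta_{u,v}\/.
\end{equation}

Fix $u\le v$, and write $R^\circ=R_{u,v}^\circ$, $R=X_v\cap X^u$ and $d=\ell(v)-\ell(u)$. Choose Bott-Samelson resolutions $\tX_v\to X_v$ and $\tX^u\to X^u$, equivariant for $B$ and $B^-$ respectively. Let $\tR=\tX_v\times_X\tX^u$, let $\psi:\tR\to X$ be the natural map, and let $D=\psi^{-1}(R\setminus R^\circ)$.

\begin{lemma}\label{lemma:res}
(a) The variety $R$ is irreducible and normal, of dimension $d$. The map $\psi:\tR\to R$ is a resolution which is an isomorphism over $R^\circ$, and $D$ is an snc divisor.

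(b) The bundle $\omega_{\tR}(D)$ has a nowhere vanishing $T$-invariant section $\Theta$.

(c) We have $\csm(R^\circ)=\csm(X_v^\circ)\cdot\ssm(X^{u,\circ})$.
\end{lemma}

\begin{proof}
Part (a) and the triviality of $\omega_{\tR}(D)$ are in \cite[\S4.2]{brion}. Global logarithmic forms inject into $H^*(R^\circ,\C)$ by \cite[\S3.2]{deligne}, and the connected group $T$ acts trivially there. This gives (b).

The algebras $\fb$ and $\fb^-$ act on $\tX_v$ and $\tX^u$ by vector fields tangent to the boundary divisors, and $\fb+\fb^-=\fg$. Thus the two resolutions are transverse, and $T_{\tR}(-\log D)$ is the kernel of a surjection from the sum of their logarithmic tangent bundles onto $\psi^*T_X$. Then (c) follows from \eqref{E:logcsm} and the projection formula.
\end{proof}

\section{Left Demazure-Lusztig operators and paths}

Let $s_i^L$ be the automorphism of $H_T^*(X)$ induced by left multiplication by the simple reflection $s_i$. The left Demazure-Lusztig operator is
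\[ \cT_i^L=s_i^L-\frac1{\alpha_i}(id-s_i^L)\/. \]
It commutes with multiplication by $G$-equivariant classes, and for $\mu\in H_T^2(pt)$ it satisfies
\begin{equation}\label{E:leibniz}
\cT_i^L(\mu\kappa)=s_i(\mu)\,\cT_i^L(\kappa)-\langle\mu,\alpha_i^\vee\rangle\,\kappa\/.
\end{equation}
By \cite[Thm.~4.3]{MNS}, $\cT_i^L\csm(X_w^\circ)=\csm(X_{s_iw}^\circ)$ for all $w\in W$. This gives a short derivation of the Chevalley formula for CSM classes \cite{su,AMSS}, in the form which we need.

\begin{prop}\label{prop:chev}
For any $\xi\in H_T^2(X)$,
\[ \xi\cdot\csm(X_v^\circ)=\xi|_v\,\csm(X_v^\circ)+\sum_{x\to v}\langle\xi,[C_{x,v}]\rangle\,\csm(X_x^\circ)\/. \]
\end{prop}

\begin{proof}
This is clear for $\xi\in H_T^2(pt)$, so let $\xi=c_1^T(\cL_\lambda)$. If $v=s_{i_1}\cdots s_{i_l}$ is reduced, the left hand side is $\cT_{i_1}^L\cdots\cT_{i_l}^L(\lambda[X_{id}])$. Move $\lambda$ to the left using \eqref{E:leibniz}. Besides $v(\lambda)\csm(X_v^\circ)$, we obtain for each $j$ the term $-\langle\lambda,\gamma_j^\vee\rangle\csm(X_{vs_{\gamma_j}}^\circ)$, where $\gamma_j=s_{i_l}\cdots s_{i_{j+1}}(\alpha_{i_j})$. The elements $vs_{\gamma_j}$ are the sources of the edges ending at $v$, and $-\langle\lambda,\gamma_j^\vee\rangle$ is the degree of $\cL_\lambda$ on the corresponding curve.
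\end{proof}

For a path $\mathbf x=(x_0\to\dots\to x_k)$ of length $k$, and for $m\ge0$, define
\[ \mathrm{wt}_m(\mathbf x;\xi)=h_{m-k}(\xi|_{x_0},\dots,\xi|_{x_k})\prod_{i=1}^k\langle\xi,[C_{x_{i-1},x_i}]\rangle\quad\in H_T^{2(m-k)}(pt)\/. \]
Here $h_j$ is the complete symmetric polynomial, equal to $0$ for $j<0$. Iterating Proposition \ref{prop:chev}, using Lemma \ref{lemma:res}(c) and \eqref{E:dual}, and comparing degrees, we obtain the following.

\begin{cor}\label{cor:paths}
For any $\xi\in H_T^2(X)$, any $m\ge0$ and any $k$,
\[ \langle\csm(R_{u,v}^\circ)_k,\xi^m\rangle=\sum_{\mathbf x}\mathrm{wt}_m(\mathbf x;\xi)\/, \]
where the sum is over the paths of length $k$ from $u$ to $v$.
\end{cor}

Both sides vanish if $u\not\le v$. The powers $\xi^m$ span $H_T^*(X)$, so this formula determines the class.

\section{The stratification by stabilizers}

\subsection{Fixed loci}
Let $S\subset T$ be a subtorus, $L$ its centralizer in $G$, and $W_L$ the Weyl group of $L$. The roots of $L$ are those which vanish on $S$. Each component $Y$ of the fixed locus $X^S$ is an $L$-orbit, isomorphic to the flag manifold of $L$. From the description by $T$-stable curves, the Bruhat graph of $Y$ consists of the edges of the Bruhat graph of $X$ which have endpoints in $Y$ and labels vanishing on $S$.

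\begin{lemma}\label{lemma:fixed}
Assume that $(R^\circ)^S$ is not empty.

(a) The points $u,v$ lie in the same component $Y$ of $X^S$, so that $vu^{-1}\in W_L$. The locus $(R^\circ)^S$ is the Richardson cell in $Y$ determined by these two points.

(b) For $x\in(R^\circ)^S$, any two opposite characters $\chi$ and $-\chi$ of $S$ have the same multiplicity in $T_xR^\circ$.
\end{lemma}

\begin{proof}
A component $Y$ is the disjoint union of the $(B\cap L)$-orbits of its $T$-fixed points, and the orbit of $w$ lies in $X_w^\circ$. Hence $Y\cap X_v^\circ$ is the orbit of $v$ if $v\in Y$, and is empty otherwise. The same holds for the opposite cells, proving (a).

For (b), let $\Phi_\chi$ be the set of roots which restrict to $\chi$, and put $n_w(\chi)=|\Phi_\chi\cap\Phi^+\cap w\Phi^-|$. Since $x\in(B\cap L)v$, the $S$-module $T_xX_v^\circ$ is isomorphic to $T_vX_v^\circ$, in which $\chi$ has multiplicity $n_v(\chi)$. Similarly, $\chi$ has multiplicity $n_u(\chi)$ in the normal space of $X^{u,\circ}$ at $x$. By transversality its multiplicity in $T_xR^\circ$ is $n_v(\chi)-n_u(\chi)$. Now
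\[ n_w(\chi)-n_w(-\chi)=|\Phi_\chi\cap\Phi^+|-|\Phi_\chi\cap w\Phi^+|\/. \]
This takes the same value for $w=u$ and $w=v$, because $vu^{-1}\in W_L$ preserves $\Phi_\chi$.
\end{proof}

Let $V\subset\ft^*$ be the span of the labels of all paths from $u$ to $v$, so that $\dim V=r:=r(u,v)$. Let $S_0\subset T$ be the subtorus whose Lie algebra is the annihilator of $V$.

\begin{lemma}\label{lemma:kernel}
The torus $S_0$ is the largest subtorus of $T$ acting trivially on $R$.
\end{lemma}

\begin{proof}
A subtorus acting trivially on $R$ fixes the curves $C_{x,y}\subset R$ pointwise, so it lies in $S_0$. Conversely, every path from $u$ to $v$ lies in one component of $X^{S_0}$. Applying Corollary \ref{cor:paths} to $X$ and to this component gives $\csm((R^\circ)^{S_0})=\csm(R^\circ)$. Comparing the components of dimension $d$ shows that $(R^\circ)^{S_0}$ is dense in $R$.
\end{proof}

\subsection{The genus}
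We need a special case of Scott's inequality \cite{scott}.

\begin{lemma}\label{lemma:scott}
Suppose that the labels of a path of length $k$ from $u$ to $v$ span a space of dimension $s$. Then $k-2s+\ell_R(vu^{-1})$ is even and nonnegative.
\end{lemma}

\begin{proof}
Let $\beta_1,\dots,\beta_k$ be the labels, $V'$ their real span, and $z=vu^{-1}=s_{\beta_k}\cdots s_{\beta_1}$. The parity follows from $\det z=(-1)^k=(-1)^{\ell_R(z)}$. Define $A:\mathbb R^k\to V'$ by $A(e_i)=\beta_i$, and $A':V'\to\mathbb R^k$ by $A'(\mu)_i=\langle s_{\beta_{i-1}}\cdots s_{\beta_1}\mu,\beta_i^\vee\rangle$. Then $AA'=1-z$ on $V'$, and $A$ is surjective. If $A'(\mu)=0$, then by induction $\mu$ is orthogonal to every $\beta_i$, so $A'$ is injective. Since $z$ fixes the orthogonal complement of $V'$, we get $\ell_R(z)=\operatorname{rank}(AA')\ge2s-k$.
\end{proof}

Write $R(S)=R_{u,v}(S)$ for the strata defined in the introduction. By Lemma \ref{lemma:kernel}, the dense stratum is $R(S_0)$.

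\begin{thm}\label{thm:strata}
Let $R(S)$ be a nonempty stratum, of dimension $d_S$.

(a) The stratum $R(S)$ is dense and open in the Richardson cell $(R^\circ)^S$. The genus $g_S$ of this cell is an integer with $0\le g_S\le g(u,v)$. Further, $d-d_S\ge2(\dim S-\dim S_0)$.

(b) We have $\csm(R(S))_k=0$ unless $k=d_S-2j$ for an integer $j$ with $0\le j\le g_S$.
\end{thm}

\begin{proof}
The manifold $X$ is covered by $T$-modules whose weights are roots. Thus the identity component of any stabilizer belongs to the finite set $\mathcal S$ of identity components of intersections of kernels of roots. For $S\in\mathcal S$ we have $(R^\circ)^S=\bigsqcup_{S'\supseteq S}R(S')$. If $R(S)$ is nonempty, it is therefore open in the irreducible variety $(R^\circ)^S$, and $S$ is the largest subtorus acting trivially on this variety. By Lemma \ref{lemma:kernel} for the centralizer of $S$,
\begin{equation}\label{E:gS}
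2g_S=d_S-2\codim S+\ell_R(vu^{-1})\/.
\end{equation}

For a path $\mathbf x$, let $S(\mathbf x)\in\mathcal S$ be the identity component of the common kernel of its labels. By Lemma \ref{lemma:fixed}(a) and Corollary \ref{cor:paths}, for any $S\in\mathcal S$ the class of $(R^\circ)^S$ is computed by the paths from $u$ to $v$ with $S(\mathbf x)\supseteq S$. By descending induction on $S$ and additivity,
\[ \langle\csm(R(S))_k,\xi^m\rangle=\sum_{S(\mathbf x)=S}\mathrm{wt}_m(\mathbf x;\xi)\/, \]
where the paths have length $k$. By Lemma \ref{lemma:scott} and \eqref{E:gS}, there are no such paths unless $k-(d_S-2g_S)$ is even and nonnegative. On the other hand, $\csm(R(S))_k$ is zero for $k>d_S$ and nonzero for $k=d_S$. This proves (b), and shows that $g_S$ is a nonnegative integer.

Finally, let $x\in R(S)$. A subtorus of $S$ which acts trivially on $T_xR^\circ$ acts trivially on $R^\circ$. So the $d-d_S$ nonzero weights of $S$ on $T_xR^\circ$ span a space of dimension $\dim S-\dim S_0$. They come in opposite pairs by Lemma \ref{lemma:fixed}(b), hence $d-d_S\ge2(\dim S-\dim S_0)$. By \eqref{E:genus} and \eqref{E:gS}, this says that $g_S\le g(u,v)$.
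\end{proof}

\section{The logarithmic cotangent bundle}\label{sec:log}

Let $E=\Omega^1_{\tR}(\log D)$. In this section we extract from $E$ a bundle of rank $2g(u,v)$.

\subsection{The Poisson structure}
Fix a nondegenerate invariant form $(\cdot,\cdot)$ on $\fg$ which restricts to the Killing form on $[\fg,\fg]$. For $x\in X$, let $\fb_x\subset\fg$ be the stabilizer of $x$. We identify $T_x^*X$ with $\fn_x=\fb_x^\perp$. Decompose $\nu\in\fn_x$ as $\nu_++\nu_0+\nu_-\in\fn\oplus\ft\oplus\fn^-$, and set
\[ \pi(\nu)=(\nu_+-\nu_-)\cdot x\quad\in T_xX\/. \]
This map is skew-symmetric and $T$-equivariant. Up to a scalar it is the standard Poisson bivector; see \cite{GY}. Since $\nu\cdot x=0$, we have $\pi(\nu)=(2\nu_++\nu_0)\cdot x=-(2\nu_-+\nu_0)\cdot x$. Thus $\pi$ is tangent to all $B$-orbits and all $B^-$-orbits, and it restricts to a bivector field on every Richardson cell.

\begin{lemma}\label{lemma:extend}
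The restriction of $\pi$ to $R^\circ$ extends to a homomorphism $\pi:E\to T_{\tR}(-\log D)$.
\end{lemma}

\begin{proof}
Let $\partial R=\psi_*D$. By Lemma \ref{lemma:res}, $K_R+\partial R\sim0$ and $K_{\tR}+D=\psi^*(K_R+\partial R)$, so the pair $(R,\partial R)$ is log canonical. The components of $\partial R$ are Richardson varieties, and $\pi$ is tangent to them. Hence the contraction $\iota_\pi\Theta$ is a logarithmic $(d-2)$-form on the locus where $R$ and $\partial R$ are smooth. By the extension theorem for log canonical pairs \cite[Thm.~1.5]{GKKP}, it has at most logarithmic poles on any log resolution, and therefore on $\tR$. Since $\Theta$ trivializes $\omega_{\tR}(D)$, this means that $\pi$ is a section of $\wedge^2T_{\tR}(-\log D)$.
\end{proof}

Let $\fa=\ft/\Lie(S_0)$, of dimension $r$. It acts on $\tR$ by logarithmic vector fields, and contraction gives a homomorphism
\[ b:E\to\fa^*\otimes\cO_{\tR}\/. \]
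Let $\fu\subset V$ be the subspace fixed by $vu^{-1}$, of dimension $r-\ell_R(vu^{-1})$. For $\mu\in\ft^*$ let $h_\mu\in\ft$ be the dual element. The form is nondegenerate on $V$, so the map $\fu\to\fa$ induced by $\mu\mapsto h_\mu$ is injective.

\begin{lemma}\label{lemma:units}
There is a linear map $a:\fu\to H^0(\tR,E)^T$ such that $b(a(\mu))=0$, and such that $\pi(a(\mu))$ is the vector field of $2h_\mu$.
\end{lemma}

\begin{proof}
Let $\mu\in\fu$ be a character, and put $\lambda=u^{-1}\mu=v^{-1}\mu$. The bundle $\cL_\lambda$ has a nowhere vanishing $N$-invariant section $\sigma_+$ on $X_v^\circ$, and a nowhere vanishing $N^-$-invariant section $\sigma_-$ on $X^{u,\circ}$. Both have weight $\mu$, so $f=\sigma_+/\sigma_-$ is a $T$-invariant unit on $R^\circ$. Set $a(\mu)=d\log f$. This section is invariant, killed by $b$, and additive in $\mu$. We extend $a$ by linearity.

Write $x\in R^\circ$ as $x=n_+v=n_-u$, with $n_+\in N$ and $n_-\in N^-$, and let $h_\pm=\Ad(n_\pm)h_\mu\in\fb_x$. An element $\eta\in\fb_x$ acts on the fibre of $\cL_\lambda$ at $x$ by the scalar $(h_+,\eta)=(h_-,\eta)$. In particular $h_--h_+\in\fn_x$. For the infinitesimal action on sections we have
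\[ (\eta\sigma_+)(x)=(h_+,\eta)\,\sigma_+(x)\quad\textrm{ for }\eta\in\fn+\fb_x\/, \]
because this holds on $\fb_x$ and both sides vanish on $\fn$. The analogous formula holds for $\sigma_-$. If $\eta\cdot x$ is tangent to $R^\circ$, both formulas apply, and $(\eta f)(x)=-df(\eta\cdot x)$. So $a(\mu)$ is the restriction to $T_xR^\circ$ of the covector $\nu=h_--h_+$. Here $\nu_+=h_\mu-h_+$ and $\nu_-=h_--h_\mu$. Since $h_\pm\cdot x=0$, we obtain $\pi(\nu)=2h_\mu\cdot x$.
\end{proof}

\subsection{The reduced bundle}
Let $\Sigma\subset\tR$ be the closure of $R^\circ\setminus R(S_0)$. It has codimension at least two by Theorem \ref{thm:strata}(a). Denote by $[\Sigma]$ the sum of the classes of its components of codimension two. By additivity and \eqref{E:logcsm},
\begin{equation}\label{E:c2}
\csm(R(S_0))_{d-2}=\psi_*\bigl(c_2^T(E)-[\Sigma]\bigr)\/.
\end{equation}

\begin{prop}\label{prop:reduced}
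There is a $T$-stable open set $U\subset\tR$, with complement of codimension at least three, on which the following hold.

(a) The sheaf $E'=\ker b$ is locally free, and it is a subbundle of $E$ on $U\setminus\Sigma$.

(b) The map $a$ identifies $\fu\otimes\cO_U$ with a subbundle of $E'$.

(c) The quotient $E_0=E'/(\fu\otimes\cO_U)$ has rank $2g(u,v)$. It satisfies $c_1^T(E_0)=0$ and $c_2^T(E_0)=c_2^T(E)-[\Sigma]$.
\end{prop}

\begin{proof}
We first show that $b$ is surjective outside $\Sigma$. Suppose that a nonzero $\eta\in\fa$ vanishes at $z\in\tR$ as a section of $T_{\tR}(-\log D)$. Choose local coordinates $z_1,\dots,z_d$ at $z$ which are eigenvectors for the identity component of the stabilizer of $z$, and such that $D=\{z_1\cdots z_e=0\}$. Then $\eta=\sum c_iz_i\partial_{z_i}$ for constants $c_i$, and the vanishing means that $c_1=\dots=c_e=0$. So the zero locus of $\eta$ near $z$ is a coordinate subspace which is not contained in $D$. Its points in $R^\circ$ are not in $R(S_0)$, hence $z\in\Sigma$.

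It follows that $E'$ is a subbundle of $E$ outside $\Sigma$. By Lemmas \ref{lemma:extend} and \ref{lemma:units}, it also follows that $a(\mu)$ has no zeros outside $\Sigma$ when $\mu\neq0$.

Next let $z$ be a point of a stratum $R(S)$ of codimension two. By Theorem \ref{thm:strata}(a) and Lemma \ref{lemma:fixed}(b), $\dim S/S_0=1$, and there are local coordinates $p,q,z_3,\dots,z_d$ in which $\Lie(S/S_0)$ is spanned by
\[ \eta=p\,\partial_p-q\,\partial_q\/. \]
Near $z$, both $\Sigma$ and $R(S)$ are given by $p=q=0$. Write $b=(b',\iota_\eta)$, where $b'$ is the contraction with a complement of $\C\eta$ in $\fa$. The image of $\iota_\eta$ is the ideal $(p,q)$, and its kernel is free with basis $d(pq),dz_3,\dots,dz_d$. The orbit of $z$ has dimension $r-1$ and lies in $\Sigma$, so at $z$ the map $b'$ is surjective on the span of the $dz_i$. Therefore $E'$ is a subbundle of $\ker\iota_\eta$ near $z$, and the cokernel of $b$ is $\cO_\Sigma$.

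For $\mu\ne0$ write $a(\mu)=f_0\,d(pq)+\sum_{i\ge3}f_i\,dz_i$, and suppose that all the coefficients vanish at $z$. Then the vector field $\pi(a(\mu))$, which belongs to $\fa\setminus\{0\}$, vanishes at $z$. So it is a nonzero multiple of $\eta$. On the other hand, to first order it equals $\sum_{i\ge3}f_i\,\pi(dz_i)$. The vectors $\pi(dz_i)(z)$ are $S$-invariant, thus the linear part of $\pi(a(\mu))$ takes values in $T_z\Sigma$. This is false for $\eta$. Hence $a(\mu)$ is nonzero in the fibre of $E'$ at $z$.

Take $U$ to be the union of $\tR\setminus\Sigma$ and the strata of codimension two. We have proved (a) and (b), and we have an exact sequence of equivariant sheaves on $U$,
\[ 0\to E'\to E\to\fa^*\otimes\cO_U\to\cO_{\Sigma\cap U}\to0\/. \]
The torus acts trivially on $\fa$ and $\fu$, and $c_1^T(E)=0$ by Lemma \ref{lemma:res}(b). Since $c^T(\cO_{\Sigma\cap U})=1-[\Sigma]+\cdots$, this gives the Chern classes in (c). The rank of $E_0$ is $d-r-(r-\ell_R(vu^{-1}))=2g(u,v)$.
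\end{proof}

\section{Positivity}

\subsection{An inequality on surfaces}
We use three classical theorems about a smooth connected complex projective surface $Z$.
\begin{itemize}
\item (Bogomolov \cite{bogomolov}.) A rank two bundle with $c_1$ numerically trivial and $c_2<0$ has an invertible subsheaf $A$ with $A^2>0$ and $A\cdot H>0$ for ample $H$. In particular $A$ is big.
\item (Mumford-Ramanujam; see \cite[\S5]{EV}.) If $A$ is nef and big, then $H^1(Z,A^{-1})=0$.
\item (Bogomolov-Sommese; see \cite[Cor.~6.9]{EV}.) If $\Delta$ is an snc divisor, then $\Omega_Z^1(\log\Delta)$ has no big invertible subsheaf.
\end{itemize}
For $c=m=0$, the next lemma is the case $c_1=0$ of the logarithmic form of Miyaoka's inequality for rank two subsheaves of the cotangent bundle \cite{miyaoka}.

\begin{lemma}\label{lemma:BM}
Let $\Delta$ be an snc divisor on $Z$, and consider two exact sequences of vector bundles
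\[ 0\to\cO_Z^{\oplus c}\to\cE'\to\cE_0\to0\/;\qquad 0\to\cO_Z^{\oplus m}\to\cW\to\Omega_Z^1(\log\Delta)\to0\/. \]
Assume that $\cE_0$ has rank two, that $c_1(\cE_0)$ is numerically trivial, and that there is a generically injective map $\cE'\to\cW$. Then $c_2(\cE_0)\ge0$.
\end{lemma}

\begin{proof}
Otherwise $\cE_0$ has a big invertible subsheaf $A$. Write $A^{\otimes k}\simeq\cO_Z(H+C)$, with $k>0$, $H$ ample and $C$ effective. Adjoin to $\C(Z)$ the $k$th roots of local equations of $C$ on a finite affine cover, normalize $Z$ in this field, and resolve singularities. We obtain a generically finite morphism $f:Z'\to Z$ from a smooth projective surface, such that $f^*C=kC'$ with $C'$ effective, and such that the reduced preimage $\Delta'$ of $\Delta$ is snc.

The line bundle $A'=f^*A\otimes\cO(-C')$ satisfies $(A')^{\otimes k}\simeq f^*\cO_Z(H)$, so it is nef and big. The obstruction to lifting the nonzero map $A'\to f^*\cE_0$ to $f^*\cE'$ lies in $H^1(Z',(A')^{-1})^{\oplus c}=0$. Thus there is a nonzero map $A'\to f^*\cE'\to f^*\cW$. Since $\operatorname{Hom}(A',\cO_{Z'})=0$, its projection to $f^*\Omega_Z^1(\log\Delta)\subset\Omega_{Z'}^1(\log\Delta')$ is nonzero. This contradicts the Bogomolov-Sommese theorem.
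\end{proof}

\subsection{Proof of the main theorem}
From now on $G$ is semisimple. We may assume that it is adjoint, so that the simple roots form a basis of the character lattice of $T$. To treat the equivariant coefficients we use transversality in a mixing space, following Anderson, Griffeth and Miller \cite{AGM}. For the constant terms one may take the base $\bP$ below to be a point.

\begin{prop}\label{prop:genusone}
Let $u\le v$ be arbitrary, and let $R(S)$ be a nonempty stratum with $g_S=1$. Then the class $\csm(R(S))_{d_S-2}$ is positive.
\end{prop}

\begin{proof}
Apply \S\ref{sec:log} to the Richardson cell $(R^\circ)^S$, whose dense stratum is $R(S)$. In this proof $\tR,D,\Sigma,U,E,E',E_0$ refer to this cell, and $\psi:\tR\to X$ is the composition of its resolution with the inclusion of $X^S$ in $X$.

Fix $w\in W$ and a monomial $\alpha_1^{j_1}\cdots\alpha_n^{j_n}$. Let $\gamma$ be the coefficient of this monomial in $\langle\csm(R(S))_{d_S-2},[X^w]\rangle$. For degree reasons we may assume that $\sum j_i=\ell(w)-d_S+2$. Let $\bP=\prod_i\bP^{j_i}$, and let $\mathbb E\to\bP$ be the principal $T$-bundle for which the line bundle associated to $\alpha_i$ is $\cO(1)$ on the $i$th factor. For a $T$-variety or an equivariant bundle $M$, write $M_\bP=\mathbb E\times^TM$. Integration over $\bP$ extracts the chosen coefficient, so by \eqref{E:c2},
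\[ \gamma=\int_{\tR_\bP}\bigl(c_2(E_\bP)-[\Sigma_\bP]\bigr)\cdot\psi^*[X^w_\bP]\/. \]

Let $T$ act on $N$ by conjugation. The action map $N\times\tX^w\to X$ is $T$-equivariant. It is smooth, because $B^-$ acts on $\tX^w$ and $\fn+\fb^-=\fg$. As a $T$-variety, $N$ is the product of its root subgroups, so $N_\bP$ is the total space of a sum of globally generated line bundles. Let $\Gamma$ be its vector space of sections. The evaluation $\Gamma\times\bP\to N_\bP$ is smooth, hence so is the induced map $\Gamma\times\tX^w_\bP\to X_\bP$. Form the fibre product
\[ \cZ=(\Gamma\times\tX^w_\bP)\times_{X_\bP}\tR_\bP\/, \]
with projections $p:\cZ\to\tR_\bP$ and $q:\cZ\to\Gamma$. Then $p$ is smooth, $q$ is projective, $\cZ$ has pure dimension $\dim\Gamma+2$, and $\mathcal D=p^{-1}(D_\bP)$ is an snc divisor.

Let $Z$ be a general fibre of $q$. By generic smoothness it is a smooth projective surface, possibly empty or disconnected, on which $\mathcal D$ cuts out an snc divisor $\Delta$. The map $q$ is smooth along $Z$, and so is its restriction to each stratum of $\mathcal D$. Since $p$ preserves codimensions, $Z$ lies in $p^{-1}(U_\bP)$ and meets $p^{-1}(\Sigma_\bP)$ in a finite set. Let $\cE'$ and $\cE_0$ be the pull backs of $E'_\bP$ and $(E_0)_\bP$ to $Z$.

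The surface $Z$ is the transverse fibre product of $\tR_\bP$ with a translate of $\tX^w_\bP$. This translate has class $[X^w_\bP]$, because $\Gamma$ is connected. By Proposition \ref{prop:reduced},
\[ \gamma=\int_Zc_2(\cE_0)\/,\qquad c_1(\cE_0)=0\/,\qquad\operatorname{rank}\cE_0=2\/, \]
and the kernel of $\cE'\to\cE_0$ is a trivial bundle.

The pull back of $\Omega^1_{\tR_\bP}(\log D_\bP)$ to $\mathbb E\times\tR$ consists of the forms in $\Omega^1_{\mathbb E}\oplus E$ which are killed by contraction with $\ft$. It contains $0\oplus E'$. This gives a map $E'_\bP\to\Omega^1_{\tR_\bP}(\log D_\bP)$ on $U_\bP$, which is injective on the fibres outside $\Sigma_\bP$. Since $p$ is smooth, we obtain a map
\[ \cE'\to\cW:=\Omega^1_\cZ(\log\mathcal D)|_Z\/, \]
injective outside a finite set. Finally, the differential of $q$ gives an exact sequence
\[ 0\to\Gamma^*\otimes\cO_Z\to\cW\to\Omega^1_Z(\log\Delta)\to0\/. \]
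Lemma \ref{lemma:BM}, applied to each component of $Z$, shows that $\gamma\ge0$.
\end{proof}

\begin{thm}\label{thm:positive}
For any $u\le v$, the class $\csm(R(S))$ is positive whenever $g_S\le1$. If $g(u,v)\le1$, then $\csm(R_{u,v}^\circ)$ is positive.
\end{thm}

\begin{proof}
By Theorem \ref{thm:strata}(b), the class $\csm(R(S))$ equals $[\overline{R(S)}]$ if $g_S=0$, and it equals $[\overline{R(S)}]+\csm(R(S))_{d_S-2}$ if $g_S=1$. The first term is positive by Graham's theorem, and the second by Proposition \ref{prop:genusone}. If $g(u,v)\le1$, then $g_S\le1$ for every stratum by Theorem \ref{thm:strata}(a), and we conclude by additivity.
\end{proof}

\subsection{Consequences and examples}\label{ss:examples}
The {\em complexity} of $R_{u,v}^\circ$ is the codimension $d-r$ of a general $T$-orbit.

\begin{cor}\label{cor:cases}
(a) The class $\csm(R_{u,v}^\circ)$ is positive if the complexity is at most $3$, or if $G$ is simply laced and $\ell(v)-\ell(u)\le7$.

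(b) Let $P\supset B$ be a parabolic subgroup, let $v$ have minimal length in $vW_P$, and assume that $g(u,v)\le1$. Then the equivariant CSM class of the image of $R_{u,v}^\circ$ in $G/P$ has Schubert coefficients in $\Z_{\ge0}[\alpha_1,\dots,\alpha_n]$.
\end{cor}

\begin{proof}
Since $\ell_R(vu^{-1})\le r$, the inequality $g(u,v)\ge2$ implies that $d\ge r+4$. This proves the first case of (a). By Lemmas \ref{lemma:fixed} and \ref{lemma:kernel}, $R$ lies in the flag manifold of a Levi subgroup of semisimple rank $r$. In the simply laced case this manifold has dimension at most $0,1,3,6$ for $r=0,1,2,3$. So $d\ge r+4$ forces $r\ge4$ and $d\ge8$.

In (b), the projection to $G/P$ is an embedding on $X_v^\circ$, and its push forward sends each Schubert class to a Schubert class or to zero. The claim follows from \eqref{E:logcsm}.
\end{proof}

The varieties in (b) are open projected Richardson varieties, or open positroid varieties when $G/P$ is a Grassmannian. Their CSM classes are studied in \cite{FGSX}.

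\begin{example}
Let $G$ be simply laced, $u=id$, and $v=s_\beta$ for a positive root $\beta$. Then $\ell(v)=2\operatorname{ht}(\beta)-1$, and $r$ is the number of simple roots which occur in $\beta$. Thus $g(id,s_\beta)=\operatorname{ht}(\beta)-r$.

For the highest root of type $A_n$ the genus is zero and the complexity is $n-1$. There is one stratum, of dimension $2|I|+1$, for each subset $I\subset\{2,\dots,n\}$. Its stabilizer is defined by the equality of the diagonal entries indexed by $I\cup\{1,n+1\}$. The CSM class is the sum of the classes of the closures of these $2^{n-1}$ strata.

For the root $\beta=\varepsilon_1+\varepsilon_{n-2}$ of type $D_n$, with $n\ge4$, the genus is one and the complexity is $n+1$.
\end{example}

\begin{example}
In type $A_3$, take $u=id$ and $v=3421$. Then $d=5$ and $r=\ell_R(v)=3$, so the genus is one. There are ten paths of length three from $u$ to $v$. Let $\xi$ have degrees $a,b,c$ on the Schubert curves $X_{s_1},X_{s_2},X_{s_3}$. Corollary \ref{cor:paths} gives
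\[ \langle\csm(R^\circ)_3,\xi^3\rangle=3a^2b+3a^2c+6ab^2+12abc+3ac^2+2b^3+9b^2c+6bc^2\/. \]
Comparing with the degrees of the three-dimensional Schubert varieties, we find that non-equivariantly
\[ \csm(R_{id,3421}^\circ)=[X_{3421}]+[X_{3214}]+[X_{2413}]+[X_{3142}]+2[X_{1432}]\/. \]
The last four coefficients are the Chern numbers $c_2(\cE_0)$ from the proof of Proposition \ref{prop:genusone}.
\end{example}

\begin{remark}\label{rmk:higher}
Theorem \ref{thm:strata} and Proposition \ref{prop:reduced} hold in every genus, but Lemma \ref{lemma:BM} is false in rank four. Let $Z=\overline{M}_{0,5}$, with its boundary $\Delta$, and let $\Omega=\Omega_Z^1(\log\Delta)$. This bundle is generated by five sections, and it has $c_1^2=5$ and $c_2=2$. Thus $\cE'=\cE_0=\Omega\oplus\Omega^*$ embeds in $\cW=\Omega\oplus\cO_Z^{\oplus5}$, while $c_1(\cE_0)=0$ and $c_2(\cE_0)=-1$. We do not know whether a bundle with negative $c_2$ can arise from a Richardson variety. In genus two one would also have to control the component of codimension four.
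\end{remark}

\end{document}
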